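\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bsi}{\boldsymbol{\sigma}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Channel-Independent Polar Coding for the Interference Channel with Near-Optimal Decoding Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Known polar coding schemes for the Han-Kobayashi region are designed for one channel, and they link many blocks that a receiver may have to collect before it can decode. We give a scheme without either restriction. For every $\alpha>0$, every discrete memoryless interference channel and every rate pair in the Han-Kobayashi region, it comes within $\epsilon$ of that pair with a decoding delay of $\epsilon^{-2-\alpha}$ channel uses and $\mathrm{polylog}(1/\epsilon)$ operations per channel use. The exponent 2 cannot be lowered. The encoders are deterministic and use only the rates, the input distribution and the alphabet sizes, so one code serves every channel that supports those rates. The result extends to all interference networks. The terminated code has total length $\epsilon^{-3-\alpha}$.
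\end{abstract}

\section{Introduction}

Polar codes \cite{arikan} achieve the capacity of binary-input symmetric channels with low complexity. To come within $\epsilon$ of capacity, the original construction needs length $\epsilon^{-\mu}$ with $\mu>3.5$ \cite{hau}, while random codes need length of order $\epsilon^{-2}$. Large kernels bring the exponent arbitrarily close to 2 \cite{fhmv,gry,wd}. This also holds for the multiple access channel (MAC) when the code is designed for the given channel \cite{thesis}.

The interference channel (IC) is harder, because one codeword must be decoded by two receivers that see different channels. The standard inner bound is due to Han and Kobayashi \cite{hk}, and a compact form was found in \cite{cmg}. Wang and \c{S}a\c{s}o\u{g}lu \cite{ws} achieved it with polar codes by combining monotone chain rules \cite{mono} with an alignment of polarized indices \cite{hu}. Zheng, Ling, Chen and Tao \cite{zlct} showed that partially-joint decoding suffices and obtained a simpler chained scheme. In both schemes the encoders depend on the channel, and neither paper bounds the delay in terms of $\epsilon$. In \cite{zlct} one receiver starts from the last block of the chain. That paper closes by asking whether polar codes can be made universal at low complexity without such long constructions.

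Several related schemes have some of these properties. Universal polar codes for one sender appear in \cite{hu,sw}, at the price of a much larger length. Spatially coupled codes are universal for one sender \cite{kru}, and numerical evidence supports this for the MAC \cite{yedla}. Sliding-window superposition coding \cite{swsc} reaches the Han-Kobayashi region with forward decoding, but it uses random component codes and a layering tuned to the channel.

In this paper we obtain universality, low complexity and the optimal delay exponent together, for every channel and every input distribution. The encoders apply a polar transform with a fixed kernel size and random time shifts. A receiver adapts to its channel by choosing one time offset per message, and then decodes forward in time. The main step shows that the offsets minimizing a single entropy function make every level of the transform polarize at once. Here delay is the time from the arrival of a bit to its decoding. The total length of our terminated code has exponent 3, and we do not reduce it to 2.

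Several ingredients are borrowed. Shifting polar blocks against each other is the staircase idea of \cite{hu}, which we apply at every level. The narrow transition window of a random kernel is from \cite{fhmv,gry,wd}, and stopping the transform on polarized symbols is the pruning of \cite{thesis}. Interleaved decoding of several senders goes back to \cite{mono,ws}, with an algorithm for general orders in \cite{ren}. Staggering codewords in time is used in \cite{swsc}. Non-uniform inputs are produced by Gallager's mapping \cite{gallager}.

Section \ref{S:problem} states the results, and Section \ref{S:prelim} gives the kernel estimates. Section \ref{S:overview} outlines the scheme, Section \ref{S:scheme} defines it, and Section \ref{S:analysis} analyzes it. Section \ref{S:net} treats networks, and Section \ref{S:concl} concludes.

\textit{Notations:} Logarithms are binary, $[m]=\{1,\dots,m\}$, and $h_2$ is the binary entropy function, which satisfies $h_2(p)\le2\sqrt p$. We write $U_\Sc=(U_k)_{k\in\Sc}$ and $s(\Sc)=\sum_{k\in\Sc}s_k$. The all-one vector is $\one$, the $k$th unit vector is $\be_k$, and $\osc(\bt)=\max_kt_k-\min_kt_k$.

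\section{Problem Statement}\label{S:problem}

\subsection{Channel Model}

A two-user discrete memoryless IC (DM-IC) is a transition law $P_{Y_1Y_2|X_1X_2}$ on finite alphabets. Sender $k$ has a message for Receiver $k$. To measure delay we let messages arrive in packets.

\begin{definition}
In an $(N,d,n)$ code, each message consists of $n$ independent uniform packets of $K$ bits and has rate $K/N$. Transmission takes $n+d$ frames of $N$ channel uses. An encoder computes frame $f$ from its packets $1,\dots,\min(f,n)$. A decoder outputs packet $f$ from frames $1,\dots,f+d$, and it errs if any packet it wants is wrong. The \emph{delay} is $(d+1)N$.
\end{definition}

Such a code is also a block code of length $(n+d)N$, with rates multiplied by $n/(n+d)$. Decoders may use private randomness, which can be fixed by averaging.

\subsection{The Han-Kobayashi Rate Region}

Consider $m$ independent messages, called \emph{layers}, and a distribution $P_Q\prod_{k=1}^mP_{U_k|Q}$ on finite alphabets. Layer $k$ is encoded into symbols of $\mathcal U_k$, and the time-sharing sequence is part of the code.

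\begin{definition}
A \emph{receiver} is a memoryless channel $P_{Y|U_1\cdots U_mQ}$ together with a set $\D\subseteq[m]$ of layers to be decoded. It is \emph{admissible} for rates $R_1,\dots,R_m$ if
\[
R(\Sc)\le I(U_\Sc;Y|U_{\D\setminus\Sc},Q)\qquad\text{for all }\Sc\subseteq\D .
\]
\end{definition}

\begin{theorem}[\cite{hk}]\label{T:hk}
Take four layers $V_1,W_1,V_2,W_2$ with rates $R_{1p},R_{1c},R_{2p},R_{2c}$, and inputs $X_k=x_k(V_k,W_k,Q)$. Let Receiver $k$ decode $V_k,W_1,W_2$. If both receivers are admissible, then $(R_{1p}+R_{1c},R_{2p}+R_{2c})$ is achievable.
\end{theorem}

The set of all these pairs, over all distributions and maps $x_k$, is the Han-Kobayashi region $\mathcal R_{HK}$. By \cite{cmg} it equals the union of the compact regions used in \cite{zlct}.

\subsection{Universal Decoding with Short Delay}

\begin{theorem}\label{T:main}
Fix $\alpha>0$, $m$ and finite alphabets $\mathcal Q,\mathcal U_1,\dots,\mathcal U_m,\mathcal Y$. There are constants $C$ and $\epsilon_0>0$ with the following property. Take any distribution $P_Q\prod_kP_{U_k|Q}$, rates $0\le R_k\le\log|\mathcal U_k|$, and any $0<\epsilon<\epsilon_0$, $0<\eta<1$, $n\ge1$. Put $\lambda=\log\frac{n}{\epsilon\eta}$. Then there is an $(N,d,n)$ code with deterministic encoders and rates at least $R_k-\epsilon$ such that
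\begin{enumerate}
\item $N\le\epsilon^{-2-\alpha}\lambda^C$ and $d\le\lambda^C$;
\item \emph{every} admissible receiver with output alphabet $\mathcal Y$ has a decoder with error probability at most $\eta$;
\item the encoders and these decoders use at most $\lambda^C$ arithmetic operations per channel use.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{S:scheme} and \ref{S:analysis}.

\begin{corollary}\label{C:ic}
Fix a DM-IC, a pair $(R_1,R_2)\in\mathcal R_{HK}$ and constants $\alpha,A>0$. For all small $\epsilon$ and all $n\le\epsilon^{-A}$, there is an $(N,d,n)$ code with rates at least $R_k-\epsilon$, error probability at most $\epsilon^A$, delay at most $\epsilon^{-2-\alpha}$ and $\mathrm{polylog}(1/\epsilon)$ operations per channel use. The same rates, error probability and complexity are attained by a block code of length at most $\epsilon^{-3-\alpha}$.
\end{corollary}
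\begin{proof}
Apply Theorem \ref{T:main} to the layers of Theorem \ref{T:hk}, with $\alpha/3$, $\epsilon/4$ and $\eta=\epsilon^A/2$. Then $\lambda=O(\log(1/\epsilon))$. For the block code take $n=\lceil\epsilon^{-1-\alpha/3}\rceil$, so that $d/n=o(\epsilon)$.
\end{proof}

The delay exponent is optimal already for two non-interacting binary symmetric channels (BSCs). The next statement is a form of the bound of Pinsker \cite{pinsker} and Sahai \cite{sahai}.

\begin{theorem}\label{T:conv}
Fix a BSC with capacity $C_0\in(0,1)$. For small $\epsilon$, every $(N,d,n)$ code with rate at least $C_0-\epsilon$, with $n\ge d/\epsilon$ and with error probability at most $\epsilon^5$ has delay $\Omega(\epsilon^{-2}\log(1/\epsilon))$.
\end{theorem}
\begin{proof}
See Appendix \ref{A:conv}.
\end{proof}

\begin{remark}
A decoder knows its own channel. The operation count assumes that the description of the code and the decoder's parameters are given. We prove that these exist and make no claim about the time needed to find them.
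\end{remark}

\begin{remark}
Theorem \ref{T:main} allows $\eta=2^{-\epsilon^{-\gamma}}$. This multiplies the delay and the complexity by $\epsilon^{-O(\gamma)}$. The error probability is then stretched-exponential in the delay, with a smaller exponent than the value near $1/2$ that \cite{zlct} obtains in terms of its sub-block length.
\end{remark}

\section{Polar Coding Preliminaries}\label{S:prelim}

Let $\Gamma$ be a power of two, sufficiently large in terms of $\alpha$ and $m$. Put $\ell=\Gamma^2$, let $g$ be the power of two with $20\log\ell\le g<40\log\ell$, and put
\[
w=g\Gamma/2,\qquad L=16g\Gamma .
\]
For $g<r\le\ell$ the Gilbert-Varshamov bound gives a binary linear $[r,r-g]$ code of minimum distance at least 11. Fix invertible $r\times r$ matrices $\mathbf G_r^-$ and $\mathbf G_r^+$ as follows. The first $g$ rows of $\mathbf G_r^-$ form a parity-check matrix of this code, and the first $r-g$ rows of $\mathbf G_r^+$ generate it. For $r\le g$ both are the identity.

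Let $(u_i,O_i)$, $i\in[\ell]$, be i.i.d. pairs. Each $u_i$ is either a bit or absent, and $O_i$ tells which. Let $\mathbf u$ list the $r$ bits that are present, and let $\mathbf u'=\mathbf G\mathbf u$ with $\mathbf G$ invertible. For given values $\mathbf o$ and $\mathbf G$, define
\[
h_i=H(u_i|O_i=o_i),\qquad\gamma_i=1-h_i,\qquad e_p=H(u'_p|u'_1,\dots,u'_{p-1},\mathbf O=\mathbf o),
\]
with $h_i=\gamma_i=0$ if $u_i$ is absent. Sums over $p$ are restricted to $1\le p\le r$.

\begin{lemma}\label{L:kernel}
Let $\delta\le\ell^{-4}$.
\begin{enumerate}
\item[(a)] If $\mathbf G=\mathbf G_r^-$ and $\E h_1\le\delta$, then $\E\sum_{p\le g}e_p\le\sqrt\delta$ and $\E\sum_{p>g}e_p\le\delta^2$.
\item[(b)] If $\mathbf G=\mathbf G_r^+$ and $\E\gamma_1\le\delta$, then $\E\sum_{p\le r-g}(1-e_p)\le\delta^2$ and $\E\sum_{p>r-g}(1-e_p)\le\sqrt\delta$.
\item[(c)] Let $\mathbf G$ be a uniformly random invertible matrix and $\rho\ge0$ an integer. If $\ell\,\E h_1\le\rho+2w/3$, then $\E\sum_{p>\rho+w}e_p\le\ell^{-4}$. If $\ell\,\E h_1\ge\rho-2w/3$, then $\E\sum_{p\le\rho-w}(1-e_p)\le\ell^{-4}$.
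\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{A:kernel}.
\end{proof}

\section{An Overview of the Approach}\label{S:overview}

By Lemma \ref{L:kernel}(c), a random kernel polarizes all but $2w\approx\sqrt\ell$ of its outputs, and the position of this window depends only on the average entropy of the inputs. Inside the window the entropies depend on the channel. The next kernel therefore takes its inputs from independently shifted copies of the transform. It sees a random position of the window, so again only the average matters.

Outputs outside the window are polarized only to constant accuracy. We sort symbols into classes, with class 0 unpolarized, positive classes nearly uniform and negative classes nearly determined. Parts (a) and (b) of the lemma move most symbols outward, until they can be frozen or used for information.

With several layers, the entropy of a symbol also depends on how far the other layers have been decoded. The receiver controls this through one offset per layer. Additional random shifts make the average entropies vary slowly with the offsets, and one choice of offsets then puts all these averages in their windows.

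Each level multiplies the frame length by $\ell$ and the unpolarized fraction by about $\ell^{-1/2}$. This gives the exponent 2.

\section{Proposed Polar Coding Scheme}\label{S:scheme}

\subsection{Parameters and Input Mapping}

Put $b=\lceil2\log(1/\epsilon)\rceil$. In each channel use, layer $k$ produces a word $B_k$ of $b$ bits. For each $q$, divide the $2^b$ words, in lexicographic order, into intervals whose sizes are within 1 of $2^bP_{U_k|Q}(u|q)$. The transmitted symbol $U_k$ is the label of the interval containing $B_k$. For uniform $B_k$ this changes each mutual information by $O(b2^{-b})$, which is at most $\epsilon/2$. Put $s_k=b-\max(R_k-\epsilon/2,0)\in[0,b]$. Every admissible receiver then satisfies
\begin{equation}\label{E:sw}
s(\Sc)\ge H(B_\Sc|B_{\D\setminus\Sc},Y,Q)\qquad\text{for all }\Sc\subseteq\D .
\end{equation}

Let $c=\lceil2\log\lambda\rceil$, and let $J$ be the least integer with
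\begin{equation}\label{E:J}
16\,m\,b\,\Gamma^cL^J\le\epsilon\,\ell^J .
\end{equation}
Define
\[
N=\ell^J,\quad\tau_j=\Gamma^cL^{J-j},\quad T=b\tau_0,\quad\Lambda=cL^2,\quad D=J+2\Lambda,\quad\delta_a=\ell^{-2^{|a|+1}}.
\]
For large $\Gamma$ we have $\ell/L\ge\ell^{1/(2+\alpha)}$. Hence
\begin{equation}\label{E:size}
N\le\epsilon^{-2-\alpha}\lambda^{O(1)},\qquad T\le N=2^{O(\lambda)},\qquad D=O(\lambda),\qquad\delta_c\le2^{-\lambda^2}.
\end{equation}
We take $\epsilon_0$ small, so that $\lambda$ is large.

\subsection{The Polar Transform}

Take a complete $\ell$-ary tree with its leaves at level 0 and its root at level $J$. The $N$ leaves are the channel uses of a frame. For now, frames are indexed by all integers. Each node has one integer clock for each layer. The clocks only schedule the transform, and $T$ ticks correspond to one frame.

Nodes generate \emph{symbols}. A symbol is a bit with a layer, a class $a\in\{-c,\dots,c\}$ and an interval of ticks. At level $j$, the \emph{cell} of class $a$ with index $i$ is
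\[
[\,i\tau_j\Gamma^{-|a|},\ (i+1)\tau_j\Gamma^{-|a|}\,).
\]
A node generates at most one symbol per layer in each cell. Symbols of class $\pm c$ are \emph{terminal}, and their interval is the first tick of their cell. For all other symbols the interval is the whole cell.

\subsubsection{Leaves}
Bit $i\in\{0,\dots,b-1\}$ of $B_k$ in frame $f$ is the symbol in the class-0 cell with index $fb+i$.

\subsubsection{Shifts}
For each edge from a level-$j$ child to its parent, draw independently
\[
\xi\text{ uniform on }\tau_j\{0,\dots,T/\tau_j-1\},\qquad\sigma_1,\dots,\sigma_m\text{ uniform on }\tau_j\{0,\dots,\Lambda-1\}.
\]
Tick $x$ of the parent's clock for layer $k$ is tick $x+\xi+\sigma_k$ of the child's. These shifts map level-$j$ cells to level-$j$ cells.

\subsubsection{Groups}
Fix a parent at level $j+1$, a layer $k$ and a level-$j$ cell of class $a$ with $|a|<c$. The $r\le\ell$ symbols that the children generate in this cell form a \emph{group}. The parent multiplies them by a kernel and gives output $p$ a class as follows. The threshold $\rho=\rho_{j,k}$ is defined below.
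\begin{center}
\begin{tabular}{c|c|c|c|c}
group & kernel & class $a+1$ & class $a$ & class $a-1$\\\hline
$a<0$ & $\mathbf G_r^-$ & $p\le g$ & none & $p>g$\\
$a=0$ & random invertible & $p\le\rho-w$ & $\rho-w<p\le\rho+w$ & $p>\rho+w$\\
$a>0$ & $\mathbf G_r^+$ & $p\le r-g$ & none & $p>r-g$
\end{tabular}
\end{center}
Random kernels are drawn independently for the groups in $[0,T)$ and repeated with period $T$. We call the shifts and kernels the \emph{structure}. It has period $T$.

\subsubsection{Placement}
The outputs of classes $a+1$, $a$ and $a-1$ go, in their order, into the first, second and third quarter of the group's cell. Each takes the next level-$(j+1)$ cell of its class whose index is congruent to $a$ modulo 4.

For output class $a'$, a quarter contains $L\Gamma^{|a'|-|a|}/16$ such cells. This equals $g\ell$, $2w$ or $g$ according as $|a'|-|a|$ is $1$, $0$ or $-1$, so the outputs fit. The congruence prevents groups of different classes from using the same cell. Thus the outputs of a group have disjoint, increasing intervals inside the group's cell.

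\subsubsection{Thresholds}
The \emph{inventory} of a node consists of the symbols it generates and the terminal symbols generated below it, all read on its own clocks. Let $\mu_{j,k}$ be the expected number, per $T$ ticks, of layer-$k$ symbols of positive class in the inventory of a level-$j$ node. Put
\[
\nu_{j,k}=(\ell^js_k-\mu_{j,k})\,\tau_j/T,\qquad\rho_{j,k}=\lfloor\ell\nu_{j,k}\rfloor .
\]
This recursive definition does not involve the channel. Only class-0 groups can increase the number of positive symbols, and each adds at most $\rho_{j,k}$ when $\nu_{j,k}\ge0$. In that case $\mu_{j+1,k}\le\ell\mu_{j,k}+\ell\nu_{j,k}T/\tau_j=\ell^{j+1}s_k$. Since $\mu_{0,k}=0$, induction gives
\begin{equation}\label{E:mu}
\nu_{j,k}\ge0\ \text{ for all }j,\qquad\mu_{J,k}\le Ns_k .
\end{equation}

\subsection{Encoding}

In the inventory of the root, symbols of class $-c$ are \emph{information symbols} and all others are \emph{frozen}. Period $f$ consists of the symbols whose intervals lie in $[fT,(f+1)T)$. It contains $Nb$ symbols of each layer.

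A leaf bit is a function of root-inventory symbols whose intervals lie inside its own. Conversely, each such symbol is a function of leaf bits whose intervals contain its own. The total shift from the root to a leaf is less than $DT$. Therefore
\begin{equation}\label{E:span}
\text{frame $f$ depends on periods $f-D,\dots,f$,}\quad\text{and period $f$ on frames $f,\dots,f+D$.}
\end{equation}

For $f\in[n]$, packet $f$ fills the information symbols of period $f$. All other symbols of the root inventory are uniform random bits known to everyone. The time-sharing sequence is i.i.d. and also known. We fix these choices in Section \ref{S:err}. The encoder inverts the kernels from the root down and sends frames $1,\dots,n+d$. It is causal by \eqref{E:span}.

Kernels preserve the uniform distribution. So, for every structure, all leaf bits are i.i.d. uniform. Frames $f\le0$ do not depend on the messages, and a receiver simulates their outputs itself.

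\subsection{Decoding}

\subsubsection{Stages}
Call a set $\A$ of layers \emph{balanced} for a memoryless observation $O$ if
\[
s(\Sc)\ge H(B_\Sc|B_{\A\setminus\Sc},O)\quad\text{for all }\Sc\subseteq\A,\qquad\text{with equality for }\Sc=\A .
\]

\begin{lemma}\label{L:stage}
Under \eqref{E:sw}, $\D$ can be partitioned into sets $\A_1,\A_2,\dots$ with the following property. Each $\A_i$ is balanced for an observation consisting of $Q$, a randomly erased copy of $Y$, and the words $B_k$ with $k\in\A_1\cup\dots\cup\A_{i-1}$.
\end{lemma}
\begin{proof}
See Appendix \ref{A:offset}.
\end{proof}

The receiver runs one decoder for each $\A_i$ and feeds it the results of the earlier ones. From now on we fix one balanced pair $(\A,O)$ and consider only layers in $\A$.

\subsubsection{States}
A \emph{state} of a node is a vector $\bt\in\mathbb Z^\A$ of clock readings. Through the shifts it determines a state $\bt_v$ of each descendant $v$. A layer-$k$ symbol with interval $[x,y)$ has \emph{started} if $x\le t_k$ and has \emph{ended} if $y\le t_k$. It is \emph{active} if it has started but not ended.

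Let $\K_v(\bt)$ consist of the observations at all leaves below $v$ and the ended symbols in the inventory of $v$. Define $\K_v^+(\bt)$ in the same way with the started symbols. Write $\K$ for $\K_{\mathrm{root}}$. Entropies are computed for a fixed structure, and $\E$ averages over the structure.

Kernels are invertible, and the outputs of a group lie in order inside its cell. This gives three facts, in which $v_i$ are the children of $v$ and $\bt_i$ are their states.
\begin{enumerate}
\item[(K1)] $\K_v(\bt)$ carries the same information as the sets $\K_{v_i}(\bt_i)$ together with the ended outputs of the groups of $v$ that are in progress.
\item[(K2)] Let $u$ be an active output of a group of $v$ with inputs $u_i$. Then $\K^+_v(\bt)\setminus u$ is a function of the earlier outputs of that group and the sets $\K^+_{v_i}(\bt_i)\setminus u_i$.
\item[(K3)] A started symbol generated above level $j$ is a function of started non-terminal symbols generated at level $j$.
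\end{enumerate}

\subsubsection{Offsets}
Let $\zeta$ be uniform on $\{0,\dots,T-1\}$. For $\bt\le\bt'$ put
\[
\Psi(\bt,\bt')=\E\,H\big(\K(\bt'+\zeta\one)\,\big|\,\K(\bt+\zeta\one)\big),
\]
where $\E$ also averages over $\zeta$.

\begin{lemma}\label{L:offset}
\begin{enumerate}
\item[(a)] For every structure, every level $j$ and all $\bt\le\bt'$,
\[
\Big|H(\K(\bt')|\K(\bt))-\sum_{v\text{ at level }j}H(\K_v(\bt'_v)|\K_v(\bt_v))\Big|\le2mc\,\ell^{J-j}.
\]
\item[(b)] For every structure, $H(\K(\bt+T\one)|\K(\bt))=NH(B_\A|O)$.
\item[(c)] There is $\bth\in\mathbb Z^\A$ with $0\le\theta_k\le m(D+3)T$ such that, for all $k\in\A$ and all integers $\Delta\ge0$,
\[
\Psi(\bth-\Delta\be_k,\bth)\le Ns_k\Delta/T\le\Psi(\bth,\bth+\Delta\be_k).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{A:offset}.
\end{proof}

\subsubsection{Successive cancellation}
The decoder moves the root through the states $\bth+x\one$, with $x$ increasing. It starts when all started symbols lie in periods $f\le0$. At state $\bt$ it considers each active information symbol of periods $1,\dots,n$. It chooses the more likely value given $\K_v(\bt_v)$, where $v$ is the node that generates the symbol. Every other symbol that ends at the next tick is known in advance. So, if the decisions are correct, the decoder knows $\K(\bt+\one)$.

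To compute the probabilities, each node $v$ stores the joint posterior, given $\K_v(\bt_v)$, of the active symbols it generates. Different subtrees are independent. By (K1), this posterior is obtained by multiplying the posteriors of the children, discarding the assignments that contradict an ended output, and applying the kernels. A leaf needs only the frames that contain its active bits.

\section{Performance Analysis}\label{S:analysis}

\subsection{Polarization}

Let $u$ be active at state $\bt$ of a node $v$. Its \emph{defect} is
\[
H(u|\K_v(\bt))\ \text{ if its class is negative},\qquad1-H(u|\K_v^+(\bt)\setminus u)\ \text{ if its class is positive}.
\]
An absent symbol has defect 0. Call $\bt$ \emph{$j$-good} if $\osc(\bt-\bth)\le2\Lambda\tau_j$.

A shift above level $j$ raises the oscillation by less than $\Lambda\tau_j$, and $2\tau_{j+1}\le\tau_j$. So a $(j+1)$-good state of a parent gives $j$-good states of its children. In particular, all states visited by the decoder are good at their levels.

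\begin{lemma}\label{L:polar}
Let $v$ be a node at level $j$, let $\bt$ be $j$-good, and let $k\in\A$ and $a\ne0$. The active layer-$k$ symbol of class $a$ generated by $v$ has expected defect at most $\delta_a$.
\end{lemma}
\begin{proof}
See Appendix \ref{A:polar}.
\end{proof}

\subsection{Achievable Rates}

Let $F_k$ be the number of frozen layer-$k$ symbols in a period. Such a symbol either has positive class, or is generated by the root in one of the classes $0,\dots,1-c$. By \eqref{E:mu} and \eqref{E:J},
\[
\E F_k\le Ns_k+\Gamma^cT/\tau_J\le Ns_k+\epsilon N/(16m).
\]

To pass from the mean to a realization, we also need a lower bound. Take $\A=\{k\}$, and let $O$ be $B_k$ erased with probability $s_k/b$. This pair is balanced. Expand Lemma \ref{L:offset}(b) by the chain rule, in order of end time. This gives $Ns_k\le F_k+X$, where $X$ is the sum of the defects of the information symbols of one period.

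The tree has at most $2N$ nodes, so Lemma \ref{L:polar} gives $\E X\le2NT\delta_c\le1\le\epsilon N/(16m)$. Thus $F_k-Ns_k+X$ is nonnegative and has mean at most $\epsilon N/(8m)$. By Markov's inequality, with probability at least $3/4$ all layers satisfy $F_k\le Ns_k+\epsilon N/2$. Their rates are then
\[
b-F_k/N\ge R_k-\epsilon .
\]

\subsection{Error Performance}\label{S:err}

Fix an admissible receiver. A block error requires a wrong decision at a moment when all earlier decisions, including those of earlier stages, are correct. Given the correct past, the error probability of a decision is at most the defect of its symbol. Sum Lemma \ref{L:polar} over nodes, layers and ticks. By \eqref{E:size}, the average error probability is at most
\[
2mnNT\delta_c=2^{-\lambda^2+O(\lambda)}.
\]

Now choose a finite set of admissible receivers that approximates all of them. Every admissible receiver should have the same $\D$ as some member, and its transition laws should be within total variation distance $\eta/(2(n+d)N)$ of that member's. Since the alphabets are fixed and $d=O(\lambda)$ (see below), $2^{O(\lambda)}$ members suffice.

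As $\eta\ge2^{-\lambda}$, Markov's inequality shows that with probability at least $1/2$ every member has error probability at most $\eta/2$. Fix a structure, known bits and a time-sharing sequence for which both this and the rate bound hold. An arbitrary admissible receiver uses the decoder of its nearby member. Over $(n+d)N$ channel uses this adds at most $\eta/2$ to the error probability.

\subsection{Delay and Complexity}

A stage has decided period $f$ when $x=(f+1)T$. By Lemma \ref{L:offset}(c) and the bound $DT$ on the total shift, it has then used only frames up to $f+d_1$, where $d_1=(m+1)(D+3)$. By \eqref{E:span}, the words that it needs from earlier stages depend only on periods up to $f+d_1$. There are at most $m$ stages, so $d=md_1=O(\lambda)$ suffices.

Level $j$ has at most $3mb\Gamma^cN(L/\ell)^j$ cells per period, counted over all nodes and layers. The whole tree therefore has $\lambda^{O(1)}N$. Encoding costs $O(\ell^2)$ operations per cell.

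The posterior at a node changes only when a symbol in its subtree starts or ends. Each such event requires at most $J+1$ updates. An update at an inner node enumerates at most $2^{2mc\ell}=\lambda^{O(1)}$ assignments. At a leaf, the known bits of $B_k$ confine it to an interval of words. Intersecting this interval with those of the input mapping gives the posterior in $\lambda^{O(1)}$ operations. The cost per channel use is therefore $\lambda^{O(1)}$. Together with \eqref{E:size}, this completes the proof of Theorem \ref{T:main}.

\section{Extension to Interference Networks}\label{S:net}

In a general network, each sender forms its input from several layers, and Receiver $l$ wants a set $\D_l$ of layers. Bandemer, El Gamal and Kim \cite{bek} determined the optimal region of random coding ensembles with superposition and time sharing. For a given input distribution, it consists of the rate tuples for which each Receiver $l$ is admissible with some decoding set containing $\D_l$.

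\begin{proposition}
Every rate tuple in this region is achieved within $\epsilon$ with the delay, error probability and complexity of Corollary \ref{C:ic}. The encoders do not depend on the transition law, the number of receivers or the decoding sets. The error bound holds at each receiver.
\end{proposition}
\begin{proof}
Embed the output alphabets in a common alphabet $\mathcal Y$. The code of Theorem \ref{T:main} serves all admissible receivers.
\end{proof}

\section{Concluding Remarks}\label{S:concl}

The whole Han-Kobayashi region can be achieved with channel-independent encoders, polylogarithmic cost per channel use and a delay whose exponent is that of random point-to-point codes. This answers the universality question of \cite{zlct} when length is measured by decoding delay.

The stronger statement would be a \emph{total} block length of $\epsilon^{-2-\alpha}$ for every channel. We have neither proved nor refuted it. Termination costs our code about one decoding delay, and making that loss an $\epsilon$ fraction costs a further factor $1/\epsilon$ in length. An efficient deterministic construction of the shifts, kernels and offsets also remains open.

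\appendices
\section{Proof of Lemma \ref{L:kernel}}\label{A:kernel}

Since $\mathbf G$ is invertible, $\sum_pe_p=\sum_ih_i$ and $\sum_p(1-e_p)=\sum_i\gamma_i$. As $\ell\delta\le\sqrt\delta$, the two bounds by $\sqrt\delta$ follow.

(a) Guess each $u_i$ from $O_i$. The guesses fail independently, each with probability at most $\delta$. The first $g$ outputs allow five errors to be corrected, so $\mathbf u$ is recovered except with probability $(\ell\delta)^6$. By Fano's inequality,
\[
\E\sum_{p>g}e_p\le2(\ell\delta)^3+\ell(\ell\delta)^6\le\delta^2 .
\]

(b) Let $\beta_i=\E[(-1)^{u_i}|O_i]$, with $\beta_i=0$ if $u_i$ is absent. Pinsker's inequality gives $\beta_i^2\le2\gamma_i$. Given $\mathbf O$, the $\chi^2$-divergence of the first $r-g$ outputs from uniform is
\[
\chi^2=\sum_{\mathbf x}\prod_{i:x_i=1}\beta_i^2 ,
\]
by Parseval's identity. The sum runs over the nonzero codewords, whose weights are at least 3. Hence $\E\chi^2\le\sum_{i\ge3}(2\ell\delta)^i\le16(\ell\delta)^3$. The relative entropy from uniform is $\sum_{p\le r-g}(1-e_p)$, and it is at most $\log(1+\chi^2)\le2\chi^2$. Finally, $32(\ell\delta)^3\le\delta^2$.

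(c) Let $\imath_i=-\log P(u_i|O_i)$, with $\imath_i=0$ if $u_i$ is absent. These variables are i.i.d. and nonnegative, with mean $\E h_1$ and $\Pr(\imath_i>x)\le2^{1-x}$. Since $w\le\ell$, Bernstein's inequality gives an absolute constant $\kappa>0$ such that
\[
\Pr\Big(\Big|\sum_i\imath_i-\ell\,\E h_1\Big|\ge w/6\Big)\le\beta:=2e^{-\kappa g^2}.
\]
The first $i$ rows of $\mathbf G$ annihilate a fixed nonzero vector with probability at most $2^{-i}$.

For the first claim, list the vectors with posterior probability at least $2^{-\rho-5w/6}$. The list has at most $2^{\rho+5w/6}$ entries, and it contains $\mathbf u$ except with probability $\beta$. So the first $\min(r,\rho+w)$ outputs determine $\mathbf u$ except with probability $\beta+2^{-w/6}$. Now apply Fano's inequality.

For the second claim we use the leftover hash lemma \cite{renner}. Suppose that, apart from a part of mass $\beta'$, a distribution has all probabilities at most $2^{-x}$. Then its universal hash to $i$ bits has mean total variation distance at most $\beta'+2^{(i-x)/2}$ from uniform. Here $x=\rho-5w/6$ and $i\le\rho-w$, so the mean distance is at most $\beta+2^{-w/12}$. Since $1-h_2(y)\le|1-2y|$, each term $1-e_p$ is at most four times this distance.

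We have $g\ge20\log\ell$ and $w\ge\sqrt\ell$. Both resulting bounds therefore decrease faster than any power of $\ell$.

\section{Proofs of Lemmas \ref{L:stage} and \ref{L:offset}}\label{A:offset}

\subsection{Lemma \ref{L:stage}}

Erase $Y$ with probability $p$, and let $O$ be the result together with $Q$. At $p=1$ the entropy in \eqref{E:sw} equals $b|\Sc|\ge s(\Sc)$. Take the least $p$ at which \eqref{E:sw} is tight for some nonempty $\Sc$. By continuity, all the inequalities still hold. Thus $\Sc$ is balanced for $(O,B_{\D\setminus\Sc})$.

For $\Sc'\subseteq\D\setminus\Sc$, subtract the equality for $\Sc$ from the inequality for $\Sc\cup\Sc'$. This gives
\[
s(\Sc')\ge H(B_{\Sc'}|B_{\D\setminus(\Sc\cup\Sc')},O).
\]
So $\D\setminus\Sc$ satisfies \eqref{E:sw} with observation $O$. Partition it by induction, and put $\Sc$ last.

\subsection{Lemma \ref{L:offset}}

(a) Let $\mathcal L(\bt)$ be the collection of the sets $\K_v(\bt_v)$ at level $j$. By (K1), $\K(\bt)$ determines $\mathcal L(\bt)$. Hence
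\[
H(\K(\bt')|\K(\bt))=H(\mathcal L(\bt')|\mathcal L(\bt))+H(\K(\bt')|\mathcal L(\bt'))-H(\K(\bt)|\mathcal L(\bt)).
\]
The first term splits over the independent subtrees. A node has at most $2mc$ active non-terminal symbols. By (K3), each of the last two terms lies in $[0,2mc\,\ell^{J-j}]$.

(b) By periodicity, $H(\K(\bt+iT\one)|\K(\bt))$ is $i$ times the stated entropy. By (a) with $j=0$, it differs from $iNH(B_\A|O)$ by an amount that is bounded in $i$. Let $i\to\infty$. This argument does not use balance.

(c) By the chain rule, $\Psi$ is additive along increasing sequences of states. So there is a function $\Phi$ on $\mathbb Z^\A$ with $\Psi(\bt,\bt')=\Phi(\bt')-\Phi(\bt)$. Put
\[
F(\bt)=\Phi(\bt)-\frac NT\sum_{k\in\A}s_kt_k .
\]
Averaging over $\zeta$ and using (b) gives $\Psi(\bt,\bt+\one)=\frac NTH(B_\A|O)$. By balance, $F(\bt+\one)=F(\bt)$.

Suppose that a nonempty proper subset $\Sc$ satisfies
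\[
\min_{k\notin\Sc}t_k-\max_{k\in\Sc}t_k>(D+3)T ,
\]
and let $\one_\Sc$ be its indicator vector. For each $\zeta$, \eqref{E:span} gives a frame number $f$ with two properties. The symbols of layers in $\Sc$ that have ended at $\bt+\zeta\one+\one_\Sc$ depend only on frames up to $f$. All bits of the other layers in these frames are known at $\bt+\zeta\one$.

Later frames are independent of the frames up to $f$. So $\Psi(\bt,\bt+\one_\Sc)$ is unchanged if all bits of the other layers are added to the observation. Applying (b) to $\Sc$ with this observation gives
\[
\Psi(\bt,\bt+\one_\Sc)=\tfrac NTH(B_\Sc|B_{\A\setminus\Sc},O)\le\tfrac NTs(\Sc).
\]
Thus the move to $\bt+\one_\Sc$ lowers $\osc(\bt)$ by one and does not increase $F$.

Repeating such moves leads to a state with $\osc(\bt)\le m(D+3)T$. Up to multiples of $\one$ there are finitely many such states. Hence $F$ has a global minimizer $\bth$ in the stated range. The claim is the pair of inequalities $F(\bth\pm\Delta\be_k)\ge F(\bth)$.

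\section{Proof of Lemma \ref{L:polar}}\label{A:polar}

We use induction on the level. Leaves generate only class 0. Assume the lemma up to level $j<J$, and take a node at level $j+1$ in a $(j+1)$-good state $\bt$.

The index of a cell determines the class $a$ of the group that can fill it. Let $u_i$ be the input of this group from child $v_i$. Let $O_i$ consist of the structure below $v_i$, the shifts on its edge, and
\begin{itemize}
\item $\K_{v_i}(\bt_i)$, if the cell has negative class;
\item $\K^+_{v_i}(\bt_i)\setminus u_i$, if the cell has positive class.
\end{itemize}
The pairs $(u_i,O_i)$ are i.i.d. By (K1) or (K2), the expected defect of the output is at most the corresponding expected sum in Lemma \ref{L:kernel}.

If $a\ne0$, the children's states are $j$-good, and parts (a) and (b) of that lemma apply with $\delta=\delta_a$. They give the required bound, because $\delta_{i+1}=\delta_i^2$ for $i\ge1$.

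If $a=0$, write $\nu=\nu_{j,k}$. We will prove
\begin{equation}\label{E:goal}
\E H(u_1|\K_{v_1}(\bt_1))\le\nu+\frac{10m}L,\qquad\E H(u_1|\K^+_{v_1}(\bt_1)\setminus u_1)\ge\nu-\frac{10m}L .
\end{equation}
For large $\Gamma$ we have $10m\ell/L+1\le2w/3$. So part (c) applies with $\rho=\lfloor\ell\nu\rfloor$ and gives $\ell^{-4}=\delta_1$.

In the rest of the proof, $\K$ and $\K^+$ refer to a level-$j$ node. Put
\[
\tau=\tau_j,\qquad M=cL,\qquad\Delta=M\tau .
\]
Then $(j+1)$-good means oscillation at most $2\Delta$ relative to $\bth$, and $j$-good means at most $2L\Delta$.

\subsection{Smoothness}

Let $\bz\langle x\rangle$ denote $\bz$ with coordinate $k$ replaced by $x$. For a state $\bz$, let $[x,x+\tau)$ be the class-0 cell containing $z_k$, and let $u$ be its layer-$k$ symbol. Define
\[
h^+(\bz)=\E H\big(u\,\big|\,\K(\bz\langle x\rangle)\big),\qquad h^-(\bz)=\E H\big(u\,\big|\,\K((\bz+\tau\one)\langle x+\tau\rangle)\setminus u\big),
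\]
where an absent symbol has entropy 0. Average over the shifts of one edge:
\[
\bar h^\pm(\bt)=\E h^\pm(\bt+\xi\one+\bsi).
\]

Every symbol in the inventory lies inside one class-0 cell. For generated symbols this holds because cells are nested, and terminal symbols last only one tick. Therefore
\[
\K(\bz\langle x\rangle)\subseteq\K(\bz),\qquad\K^+(\bz)\subseteq\K((\bz+\tau\one)\langle x+\tau\rangle).
\]
So \eqref{E:goal} follows from $\bar h^+(\bt)\le\nu+10m/L$ and $\bar h^-(\bt)\ge\nu-10m/L$.

The functions $\bar h^\pm$ take values in $[0,1]$. They depend on $t_k$ only through its cell, and they are monotone in every other coordinate. They are invariant under adding $\tau\one$, because $\xi$ is uniform over a period. Changing one coordinate by $\tau$ changes them by at most $1/\Lambda$, because each $\sigma_i$ is uniform on $\Lambda$ consecutive multiples of $\tau$.

If $\osc(\bt-\tilde\bt)\le5\Delta$, then after a translation by a multiple of $\tau\one$ the coordinates differ by at most $(5M+1)\tau$. Hence
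\begin{equation}\label{E:lip}
|\bar h^\pm(\bt)-\bar h^\pm(\tilde\bt)|\le m(5M+1)/\Lambda\le6m/L .
\end{equation}

\subsection{Consequence of the Choice of Offsets}

Put the root in state $\bth+\zeta\one$, and let $\bZ$ be the resulting state of a fixed level-$j$ node. Then $\bZ=\bZ'+\xi\one+\bsi$, where the parent's state $\bZ'$ is $(j+1)$-good and independent of $(\xi,\bsi)$. The state $\bZ$ is independent of the structure below the node, and $Z_k$ is uniform modulo $T$. Also $\osc(\bZ-\bth)\le(L+2)\Delta$. So $\bZ$ remains $j$-good if $Z_k$ changes by at most $2\Delta$.

Put $\pi=\mu_{j,k}\Delta/T$, so that $\ell^js_k\Delta/T=M\nu+\pi$. The $\ell^{J-j}$ nodes at level $j$ have the same distribution. Parts (a) and (c) of Lemma \ref{L:offset} therefore give
\begin{align}
\E H(\K(\bZ+\Delta\be_k)|\K(\bZ))&\ge M\nu+\pi-2mc,\label{E:fw}\\
\E H(\K(\bZ)|\K(\bZ-\Delta\be_k))&\le M\nu+\pi+2mc.\label{E:bw}
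\end{align}

In each line, the new symbols are the layer-$k$ symbols that end in a window of $\Delta$ ticks. The expected number of positive ones is $\pi$. For a new symbol of nonzero class, evaluate its defect at $\bZ\langle y\rangle$. Here $y$ is its first tick if the class is negative, and its last tick if the class is positive. All these states are $j$-good.

We claim that these defects have expected sum at most $c$. Exactly $M\Gamma^{|a|}$ cells of class $a$ end in the window. By the induction hypothesis, non-terminal symbols contribute at most
\[
2M\sum_{a\ge1}\Gamma^a\delta_a\le4M\Gamma\ell^{-4}\le c/2 .
\]
For a terminal symbol, the defect is at most its defect at the node that generates it. This follows from (K1), (K3) and the independence of subtrees. The state of that node is good. So terminal symbols contribute at most $4N\Delta\delta_c\le1/2$, by \eqref{E:size}. This proves the claim.

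\subsection{Lower Bound on $\bar h^-$}

Expand the entropy in \eqref{E:fw} by the chain rule. Order the symbols by end time, with the class-0 symbol last among ties.

A positive symbol contributes at most 1. A negative symbol is conditioned on everything that ended by its first tick, so it contributes at most its defect.

The class-0 cells that end in the window are those containing $Z_k+i\tau$ for $0\le i<M$. The symbol $u$ in such a cell $[x,x+\tau)$ is conditioned on $\K(\bZ\langle x+\tau\rangle)\setminus u$. Its expected contribution is therefore
\[
\E\,\bar h^-(\bZ'-\tau\one+(i+1)\tau\be_k).
\]
The argument differs from $\bt$ by a vector of oscillation at most $5\Delta$. By \eqref{E:lip},
\[
M\nu+\pi-2mc\le M\big(\bar h^-(\bt)+6m/L\big)+\pi+c .
\]
Since $M=cL$, we obtain $\bar h^-(\bt)\ge\nu-9m/L$.

\subsection{Upper Bound on $\bar h^+$}

Expand the entropy in \eqref{E:bw} by the chain rule. Order the symbols by start time, with the class-0 symbol first among ties.

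A negative symbol contributes at least 0. A positive symbol is conditioned only on symbols that have started by its last tick, so it contributes at least 1 minus its defect.

For $1\le i<M$, the class-0 cell $[x,x+\tau)$ containing $Z_k-i\tau$ lies inside the window. Any layer-$k$ symbol that starts before $x$ has ended by $x$. So the symbol in this cell is conditioned on a subset of $\K(\bZ\langle x\rangle)$. Its expected contribution is at least $\E\,\bar h^+(\bZ'-i\tau\be_k)$. We discard the one remaining class-0 term. By \eqref{E:lip},
\[
M\big(\bar h^+(\bt)-6m/L\big)-1+\pi-c\le M\nu+\pi+2mc .
\]
Hence $\bar h^+(\bt)\le\nu+10m/L$. This proves \eqref{E:goal} and completes the induction.

\section{Proof of Theorem \ref{T:conv}}\label{A:conv}

Let $p$ be the crossover probability. Take the noisier BSC with capacity $C_0-3\epsilon$. Its crossover probability is $\tilde p=p+O(\epsilon)$. A packet has $K\ge N(C_0-\epsilon)$ bits. Over the noisier channel, the outputs carry at most
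\[
(n+d)N(C_0-3\epsilon)\le nN(C_0-2\epsilon)\le(1-\epsilon)nK
\]
bits about the message. By the chain rule, some bit $u$ of some packet $f$ has entropy at least $\epsilon$ given the earlier packets and all outputs. Every estimate of $u$ from these data then errs with probability at least $\epsilon^2/4$.

Consider the following estimate. Use the earlier packets to simulate frames $1,\dots,f-1$ over the original BSC. Append the received frames $f,\dots,f+d$ and run the decoder. Over the original channel, this estimate errs with probability at most $\epsilon^5$.

The two experiments differ only in the law of $(d+1)N$ noise bits. The Cauchy-Schwarz inequality gives
\[
\frac{\epsilon^4}{16}\le\epsilon^5\Big(1+\frac{(\tilde p-p)^2}{p(1-p)}\Big)^{(d+1)N}.
\]
Taking logarithms yields $(d+1)N=\Omega(\epsilon^{-2}\log(1/\epsilon))$.

\end{document}
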